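\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\uM}{u_N^{(M)}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A general convergence theory for oversampled collocation boundary element methods in 2D and 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collocation is the simplest discretisation of a boundary integral equation, but on surfaces its stability is known only in special cases. We prove that a small amount of oversampling removes this difficulty. Consider any invertible equation of order $-1$, $0$ or $1$, in a class containing the standard layer operators, on a curved polygon or polyhedron. For elements of degree $p$, least-squares collocation at $p+\mathcal O(\log^2(p+2))$ explicit points per element and direction is stable and convergent. The constants are independent of the degree, the mesh size and the aspect ratio of graded elements, and neither coercivity nor compactness is assumed. For $N$ unknowns the number of equations is thus $M=\mathcal O(N)$, and $M=(1+o(1))N$ at high order. For second-kind and single layer equations we deduce exponential convergence on geometric meshes. Linear oversampling also suffices for irregular points and on general Lipschitz boundaries. Finally, no theory of this generality exists without oversampling: for a unitary singular integral operator on the torus, every choice of $M$ points and weights gives a condition number of at least $c\sqrt{N/(M-N+1)}$.
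\end{abstract}

{\small\paragraph{Keywords} Boundary integral equations $\cdot$ Collocation $\cdot$ Least-squares oversampling $\cdot$ Polyhedral domains $\cdot$ $hp$ boundary elements}

\section{Introduction}

Taking more samples than unknowns is a well-established way of stabilising an approximation problem \cite{AH,FNA}. For an arbitrary space of dimension $N$, stable least-squares recovery is possible from $\mathcal O(N\log N)$ suitably drawn random points \cite{CM}, and even from $\mathcal O(N)$ points \cite{BSS}. These points are computed from the space in question. In collocation for an integral equation $Vu=f$, that space is the image $VS_N$ of the trial space under a nonlocal operator, whereas in practice one wants to read the points off the mesh.

The analysis of ordinary collocation, with as many points as unknowns, depends on special structure. On smooth curves there are the theorems of Arnold \& Wendland \cite{AW} and Saranen \& Wendland \cite{SW} for strongly elliptic operators; see Sloan \cite{Sloan} for a survey. In higher dimensions, Costabel \& McLean \cite{CMc} treat uniform grids on a torus. For the double layer equation on polyhedra, the results of Rathsfeld \cite{Rathsfeld} and Hansen \cite{Hansen} restrict the geometry or modify the method near the singular set. Chandler-Wilde \& Spence \cite{CWS} showed that there are polyhedra on which this operator is not coercive in $L^2$ up to a compact perturbation, which closes the main route towards a general proof. High-order point-based solvers are nevertheless very accurate on polyhedra; a recent example is due to Gao, Kaye \& Barnett \cite{GKB}.

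The closest work to ours is that of Maierhofer \& Huybrechs \cite{MH,MH2}, who analysed least-squares oversampled collocation on curves. Their general results use $M\ge N^\beta$ points, with $\beta>1$ on smooth curves, $\beta>3/2$ on Lipschitz curves and $\beta>2$ for superconvergence. Their results for $M=\mathcal O(N)$ require smooth curves and uniform grids. They point out the lack of a general framework for collocation, and propose the extension to surfaces as a problem for future work.

In this paper we give such a framework for curves and surfaces. Within a broad class of operators, its only hypothesis on the equation is well-posedness. We also prove that oversampling cannot be dropped from it.

\subsection{Main results and outline of the paper}

The operators, meshes and collocation points are introduced in \S\ref{sec:method}. The points interpolate between a Chebyshev grid and a sinc grid. They depend on the operator only through one real parameter $J$.

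The main results are proved in \S\ref{sec:analysis}. Theorem~\ref{thm:stab} states that $p+2J^2+1$ points per element and direction give a stable method once $J\ge C_1\log(p+2)$. Theorem~\ref{thm:error} shows that the method is then quasi-optimal in a mesh-dependent norm, and quasi-optimal up to a logarithm in the natural norm if the data are piecewise analytic. It also shows that, at fixed degree, superconvergence needs only polylogarithmic oversampling.

In \S\ref{sec:specific} we prove exponential convergence on curved polyhedra without any regularity assumption on the solution (Theorem~\ref{thm:exp}). We then treat irregular points (Proposition~\ref{prop:irregular}) and arbitrary Lipschitz boundaries (Theorem~\ref{thm:lip}). The lower bound, Theorem~\ref{thm:lower}, is proved in \S\ref{sec:lower}, and we conclude in \S\ref{sec:conclusions}.

The key step is to deform $\Gamma$ into the complex domain while keeping every element boundary in place. Such deformations are uniformly Lipschitz however thin the elements are. It follows that $Vv$, for $v\in S_N$, continues holomorphically from each element with essentially the growth of a polynomial of degree $p$. This takes the place of inverse estimates for nonlocal operators, which Aurada et al.\ \cite{Aurada} proved on shape-regular meshes.

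Several ideas are borrowed. Holomorphic dependence of singular integrals on a Lipschitz boundary goes back to Calder\'on \cite{Calderon}, and is studied for boundary integral operators in \cite{DH,HDP}. Our quadrature estimate follows the usual analysis of sinc rules \cite{Stenger}. The lower bound uses the invariant of Exel \& Loring \cite{EL}, evaluated as a lattice Chern number in the manner of \cite{FHS}. It is similar in spirit to the Balian--Low theorem.

\section{An oversampled collocation method}\label{sec:method}

Let $d\in\{1,2\}$, and let $\Gamma\subset\R^{d+1}$ be the connected boundary of a bounded Lipschitz domain, with surface measure $\sigma$. Unlabelled norms and inner products are those of $L^2(\Gamma)$. We consider
\begin{equation}\label{eq:bie}
Vu=f,\qquad V:H^{2\alpha}(\Gamma)\to L^2(\Gamma)\ \text{an isomorphism},\qquad 2\alpha\in\{-1,0,1\}.
\end{equation}
Given a trial space $S_N$ of dimension $N$, points $x_m\in\Gamma$ and weights $W_m>0$, the \emph{oversampled collocation solution} $\uM\in S_N$ minimises $\|f-Vv\|_M$ over $v\in S_N$, where
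\[
\langle g,g'\rangle_M=\sum_{m=1}^MW_m\overline{g(x_m)}g'(x_m),\qquad \|g\|_M^2=\langle g,g\rangle_M.
\]
As in \cite{MH}, we compare it with the \emph{Bubnov--Galerkin solution} $u_N\in S_N$, which minimises $\|f-Vv\|$.

\subsection{Mathematical assumptions}

Our meshes are tensor product refinements of a shape-regular mesh of patches. We fix $C_0$, $L$ and a complex neighbourhood $U$ of $[0,1]^d$, and assume the following.
\begin{itemize}
\item[(M1)] $\Gamma$ is a finite union of patches $P=F_P([0,1]^d)$, of diameter $H_P$, which meet only in common vertices or edges. There are continuous functions $t_1,\dots,t_L:\Gamma\to[0,1]$ such that on each patch $d$ of them, the \emph{active} ones, are the components of $F_P^{-1}$, while the others are identically $0$ or $1$.
\item[(M2)] The map $(F_P-F_P(0))/H_P$ is bi-Lipschitz on $[0,1]^d$ with constant $C_0$. It extends holomorphically to $U$ with bound $C_0$.
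\item[(M3)] Every patch within distance $H_P/C_0$ of $P$ has diameter between $H_P/C_0$ and $C_0H_P$.
\item[(M4)] The interval $[0,1]$ is partitioned, symmetrically about $1/2$, into intervals $I_1,\dots,I_n$ whose lengths satisfy $h_i\le C_0h_{i\pm1}$ and $h_1\le C_0h_i$.
\end{itemize}
The \emph{elements} $K$ are the images under the $F_P$ of products of $d$ intervals $I_i$. Their aspect ratio is unrestricted. When working on one patch, we number its active coordinates $1,\dots,d$.

\begin{example}
Take a shape-regular triangulation of a polyhedral surface, possibly strongly graded, and colour its vertices so that neighbours differ. Split each triangle through its centroid and edge midpoints into three quadrilaterals, with bilinear maps. On the quadrilateral at a vertex $x$, let the coordinate with the colour of $x$ equal $1$. Let the coordinate with the colour of another vertex $y$ of the triangle run from $0$ at $x$ to $1$ at the midpoint of $xy$, and let the remaining coordinates vanish. Then (M1)--(M3) hold, and they persist under piecewise analytic bi-Lipschitz maps of the surface. For curves one bisects each arc. The choice $n=1$ gives isotropic meshes. Algebraic or geometric grading of the $I_i$ gives the usual anisotropic meshes for edge and vertex singularities.
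\end{example}

A function $g$ is \emph{piecewise analytic} if each $g\circ F_P$ has a bounded holomorphic extension to $U$, and $\|g\|_*$ is the supremum of these extensions. We shrink $U$ a fixed number of times when necessary. Then the function $j\asymp1$, defined by $d\sigma=H_P^d\,j\,dt$ on $P$, is piecewise analytic, and so is $1/j$.

\begin{definition}\label{def:T}
The class $\TT$ consists of the finite sums
\[
T=A_0+\sum_\nu A_\nu\mathcal K_\nu B_\nu,\qquad \mathcal K_\nu g(x)=\mathrm{p.v.}\!\int_\Gamma k_\nu(x-y)g(y)\,d\sigma(y).
\]
Here $A_\nu,B_\nu$ are piecewise analytic matrices. Each $k_\nu$ is holomorphic in a cone $\{z\in\C^{d+1}:|\Im z|<c|\Re z|\}$, and is either odd and homogeneous of degree $-d$, or $\mathcal O(|z|^{1/2-d})$ on bounded sets.
\end{definition}

We assume that there is $T\in\TT$ such that
\begin{equation}\label{eq:V}
\begin{aligned}
Vu&=Tu&&\text{if }2\alpha=0,\\
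Vu&=T(u,\nabla_\Gamma u)&&\text{if }2\alpha=1,\\
V(g_0+\dv_\Gamma g)&=T(g_0,g)&&\text{if }2\alpha=-1,
\end{aligned}
\end{equation}
in the last case for all $g_0\in L^2$ and tangential $g\in L^2$.

\begin{example}
The Laplace and Helmholtz fundamental solutions, and their gradients, are sums of kernels as in Definition~\ref{def:T}. Hence \eqref{eq:V} holds with $2\alpha=0$ for $\pm\frac12\mathcal I+\mathcal D$, where $\mathcal D$ is the double layer operator, for its adjoint, and for the combined field operators. Integration by parts gives \eqref{eq:V} with $2\alpha=-1$ for the single layer operator $\mathcal S$. Maue's formula gives it with $2\alpha=1$ for the hypersingular operator. Conditions for invertibility are given in \cite{Verchota,Acta}. The single and double layer operators of elasticity and Stokes flow also satisfy \eqref{eq:V}.
\end{example}

Let $\PP_p$, $p\ge0$, be the space of functions that are polynomials of degree at most $p$ in each active coordinate on each element. The trial space is any subspace
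\[
S_N\subset\PP_p\ \ (2\alpha=0),\qquad S_N\subset\PP_p\cap C(\Gamma)\ \ (2\alpha=1),\qquad S_N\subset j^{-1}\PP_p\ \ (2\alpha=-1).
\]
On a flat polyhedron $j$ is affine on each patch, so all three cases include the standard piecewise polynomials on triangles.

Constants in $\lesssim$, $\asymp$ and $\mathcal O$, and those called $c,C$, may depend on $\Gamma$, $C_0$, $L$, $U$, the kernels and coefficient bounds of $T$, and $\|V^{-1}\|$. They do not depend on the mesh otherwise, nor on $p$ or $J$. The letter $a$ denotes an absolute exponent, which may change from line to line. The following lemma reduces all three orders to order zero.

\begin{lemma}\label{lem:rep}
There is $T\in\TT$, with uniformly bounded coefficients, such that each $v\in S_N$ satisfies $Vv=Tq$ for some $q$ with components in $\PP_{p+1}$ and
\[
\|q\|\lesssim(p+1)^a\|v\|_{H^{2\alpha}}.
\]
If $2\alpha\ge0$ one can take $a=0$.
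\end{lemma}
\begin{proof}
For $2\alpha=0$ take $q=v$. For $2\alpha=1$ take $q=(v,H_P^{-1}\nabla_tv)$ and absorb the geometric factors into $T$. The case $2\alpha=-1$ is treated in Appendix~\ref{app:lift}.
\end{proof}

\subsection{The collocation points}

On $I_i$ we use the angle $\theta\in[0,\pi]$ given by $t=\min I_i+h_i\sin^2(\theta/2)$. The restriction of $g$ to an element $K$ is written $g_K(\theta)$, with $\theta\in[0,\pi]^d$. Then
\[
d\sigma=|K|\,\varrho_K(\theta)\prod_{l=1}^d\sin\theta_l\,d\theta,
\]
where $\varrho_K\asymp1$ is a constant multiple of $j_K$. For $J\ge1$ define the increasing bijection $\varphi:(0,\pi)\to\R$ by
\begin{equation}\label{eq:phase}
\varphi(\theta)=p\Big(\theta-\frac\pi2\Big)+J\log\tan\frac\theta2,\qquad \beta(\theta):=\frac1{\varphi'(\theta)}=\frac{\sin\theta}{p\sin\theta+J}.
\end{equation}
The one-dimensional nodes and weights are
\begin{equation}\label{eq:nodes}
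\theta^{k}=\varphi^{-1}(\pi k),\qquad w^k=\pi\beta(\theta^k),\qquad k\in\Z,\quad |k|\le p/2+J^2.
\end{equation}
The collocation points in $K$ are the points $\theta^{\mathbf k}=(\theta^{k_1},\dots,\theta^{k_d})$. Their weights are $|K|\varrho_K(\theta^{\mathbf k})\prod_lw^{k_l}\sin\theta^{k_l}$. Thus
\begin{equation}\label{eq:count}
M\le\Big(1+\frac{2J^2}{p+1}\Big)^d\dim\PP_p.
\end{equation}

\section{Convergence analysis of the oversampled collocation method}\label{sec:analysis}

We first continue $Tq$ holomorphically from each element. We then estimate the error in the discrete inner product, from which stability and convergence follow.

\subsection{Complex deformations of the mesh}

Put $m(\theta)=\min\{\theta,\pi-\theta\}$. Let $\omega$ be the weight on $\Gamma$ that equals $\prod_l(\sin\theta_l)^{-1}$ on each element, so that
\[
\|g\|_{L^2(\omega)}^2\asymp\sum_K|K|\int_{[0,\pi]^d}|g_K|^2\,d\theta.
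\]

\begin{lemma}\label{lem:weight}
The weights $\omega^s$, $|s|\le1$, belong to the Muckenhoupt class $A_2(\Gamma)$, with uniformly bounded constants.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:weight}.
\end{proof}

We use the following known theorem \cite{CDM,David,CF}.

\smallskip\noindent
\emph{Let $\Omega$ be smooth, odd and homogeneous of degree $-d$ on $\R^r\setminus\{0\}$, and let $Z:\Gamma\to\R^r$ be bi-Lipschitz. The operators with kernels $\Omega(Z(x)-Z(y))\mathbf 1_{|x-y|>\varepsilon}$ are bounded on $L^2(\Gamma)$ with any $A_2$ weight. The bound depends only on $\Gamma$, $\Omega$, the bi-Lipschitz constant and the $A_2$ constant.}
\smallskip

Let $\beta_1,\dots,\beta_L$ be real, piecewise smooth, $1$-Lipschitz functions on $[0,\pi]$ that vanish at both ends. For $\tau\in\C^L$, let $\gamma_l:[0,1]\to\C$ be the map given on each $I_i$ by $\theta\mapsto\theta+\tau_l\beta_l(\theta)$. Define $Z_\tau:\Gamma\to\C^{d+1}$ on each patch by
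\[
Z_\tau(F_P(t))=F_P\big((\gamma_l(t_l))_{l\text{ active}}\big).
\]

\begin{lemma}\label{lem:deform}
Let $T\in\TT$. There is $\rho\in(0,1]$, independent of the mesh and of the $\beta_l$, with the following properties. For real $\tau$ with $|\tau|_\infty<\rho$, the map $Z_\tau$ is a bi-Lipschitz homeomorphism of $\Gamma$ which preserves each element. The operators $T_\tau$ defined by
\begin{equation}\label{eq:intertwine}
(Tg)\circ Z_\tau=T_\tau(g\circ Z_\tau)
\end{equation}
extend holomorphically to the complex polydisc $|\tau|_\infty<\rho$. They are uniformly bounded there on $L^2(\omega^s)$ for $|s|\le1$.
\end{lemma}
\begin{proof}
The map $\gamma_l$ fixes the endpoints of all the $I_i$. Since $|\beta_l|\le m\le\frac\pi2\sin\theta$,
\[
\gamma_l'(t)=(1+\tau_l\beta_l'(\theta))\frac{\sin(\theta+\tau_l\beta_l(\theta))}{\sin\theta}=1+\mathcal O(|\tau|).
\]
Along an edge shared by two patches the same coordinate $t_l$ varies, so $Z_\tau$ is well defined and continuous. By (M2), $Z_\tau-\mathrm{id}$ has Lipschitz constant $\mathcal O(|\tau|)$ on each patch. Any two points of $\Gamma$ are joined in $\Gamma$ by a path of length comparable to their distance, so the same holds on $\Gamma$. For small $\rho$, the vector $Z_\tau(x)-Z_\tau(y)$ therefore has length $\asymp|x-y|$ and lies in the cone of Definition~\ref{def:T} with $c/2$ in place of $c$. For real $\tau$ each $\gamma_l$ is an increasing bijection of each $I_i$, which gives the first assertion.

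For real $\tau$, a change of variables shows that $T_\tau$ is obtained from $T$ by the replacements
\[
A_\nu\to A_\nu\circ Z_\tau,\qquad B_\nu\to (B_\nu\circ Z_\tau)\,\frac{j\circ Z_\tau}{j}\prod_{l\text{ active}}\gamma_l',\qquad k_\nu(x-y)\to k_\nu(Z_\tau(x)-Z_\tau(y)).
\]
The principal values may still be taken over $|x-y|>\varepsilon$. Indeed, for a smooth density and almost every $x$, the data are smooth near $x$. There a homogeneous kernel is odd to leading order, and both excised sets are centrally symmetric up to a relative error $\mathcal O(\varepsilon)$.

We use the same formula for complex $\tau$. The coefficients are holomorphic in $\tau$ and bounded in $L^\infty$. Weakly singular kernels are dominated by the Hardy--Littlewood maximal operator. A homogeneous kernel agrees on the smaller cone with a smooth, odd, homogeneous function $\Omega$ on $\C^{d+1}\setminus\{0\}=\R^{2d+2}\setminus\{0\}$. By the theorem quoted above and Lemma~\ref{lem:weight}, the truncated operators are uniformly bounded on $L^2(\omega^s)$. They are holomorphic in $\tau$. On smooth densities they converge almost everywhere as $\varepsilon\to0$, by the same oddness argument, so they converge weakly. By Vitali's theorem the limit is holomorphic.
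\end{proof}

For a small fixed $\delta\le\rho/8$, consider the rhombus
\[
D=\{\theta\in\C:\ 0<\Re\theta<\pi,\ |\Im\theta|<\delta\,m(\Re\theta)\}.
\]
We take $\delta$ so small that the $\varrho_K$ and all piecewise analytic functions are holomorphic and bounded on $D^d$.

\begin{proposition}\label{prop:holo}
Let $g=Tq+f$, where $T\in\TT$, the components of $q$ lie in $\PP_{p+1}$, and $f$ is piecewise analytic. Then every $g_K$ extends holomorphically to $D^d$, and
\begin{equation}\label{eq:holo}
\sum_K|K|\,|g_K(\zeta)|^2\lesssim(p+1)^{3d}\big(\|q\|+\|f\|_*\big)^2\prod_{l=1}^d\frac{e^{2p|\Im\zeta_l|}}{m(\Re\zeta_l)},\qquad\zeta\in D^d.
\end{equation}
\end{proposition}
\begin{proof}
We may assume $f=0$. It suffices to sum over the elements with one given set of active coordinates, since there are boundedly many such sets. Fix $\zeta=x+iy\in D^d$ and put $r_l=m(x_l)/2$. For the chosen coordinates take $\beta_l=\min\{m,r_l\}$, and let the other $\beta_l$ vanish.

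The polynomial $q_K$ is a trigonometric polynomial of degree at most $p+1$ in each angle. Hence $q\circ Z_\tau$ is entire in $\tau$, and
\[
|q\circ Z_\tau|\le e^{(p+1)\sum_lr_l|\Im\tau_l|}\max_K|q|\quad\text{on }K.
\]
Moreover $|K|\max_K|q|^2\lesssim(p+1)^{2d}\|q\|^2_{L^2(K)}$. By Lemma~\ref{lem:deform}, the function $G(\tau)=T_\tau(q\circ Z_\tau)$ is a holomorphic extension of $g\circ Z_\tau$, and
\begin{equation}\label{eq:Gbound}
\|G(\tau)\|_{L^2(\omega)}^2\lesssim(p+1)^{2d}e^{2(p+1)\sum_lr_l|\Im\tau_l|}\|q\|^2.
\end{equation}

On the box $\prod_l(r_l,\pi-r_l)$ and for small real $\tau$, the map $Z_\tau$ is the translation $\theta_l\mapsto\theta_l+\tau_lr_l$. Thus $\partial_\tau^\lambda G(0)=r^\lambda\partial_\theta^\lambda g_K$ on the box, in the sense of distributions, for every multi-index $\lambda$. Cauchy's estimates for $G$ and Sobolev embedding show that $g_K$ is analytic on the box, and that its Taylor series converge in polydiscs of radii $\rho r_l$. Comparing Taylor series gives
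\[
G(\tau)_K(\theta)=g_K\big((\theta_l+\tau_lr_l)_l\big)
\]
for $\theta$ in the box and complex $\tau$. As $\zeta$ varies, this continues $g_K$ to $D^d$.

Put $\varepsilon_l=\delta\min\{m(x_l),(p+1)^{-1}\}$. By the mean value inequality,
\[
|g_K(\zeta)|^2\lesssim\prod_l\varepsilon_l^{-2}\int_{|y_l'-y_l|<\varepsilon_l}\int_{|\theta_l-x_l|<\varepsilon_l}|g_K(\theta+iy')|^2\,d\theta\,dy'.
\]
Here $\theta$ lies in the box, and $\tau_l=iy_l'/r_l$ satisfies $|\tau_l|<4\delta\le\rho/2$. Multiply by $|K|$, sum over $K$, and apply \eqref{eq:Gbound} for each $y'$. Since $\varepsilon_l^{-1}\lesssim(p+1)/m(x_l)$, we obtain \eqref{eq:holo}.
\end{proof}

\subsection{The discrete inner product and stability}

The term $p\theta$ in \eqref{eq:phase} cancels the exponential growth in \eqref{eq:holo} exactly. The logarithmic term then yields a gain that is exponential in $J$.

\begin{lemma}\label{lem:quad}
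If $G$ is holomorphic in $D$ and $|G(\theta)|\le e^{2p|\Im\theta|}$, then
\[
\Big|\int_0^\pi G\,d\theta-\sum_{|k|\le p/2+J^2}w^kG(\theta^k)\Big|\lesssim e^{-cJ}.
\]
\end{lemma}
\begin{proof}
Use \eqref{eq:nodes} to define $\theta^k$ and $w^k$ for all $k\in\Z$. We have $w^k\le\pi\sin\theta^k/J$ and
\begin{equation}\label{eq:tail}
\sin\theta\le2\exp\big(-(|\varphi(\theta)|-\pi p/2)/J\big).
\end{equation}
So the terms with $|k|>p/2+J^2$ contribute $\mathcal O(e^{-\pi J})$. Poisson summation in the variable $\varphi$ gives
\[
\sum_{k\in\Z}w^kG(\theta^k)-\int_0^\pi G\,d\theta=\sum_{\nu\ne0}\int_0^\pi G(\theta)e^{2i\nu\varphi(\theta)}\,d\theta,
\]
provided that the right side converges absolutely. For $\theta=x+iy\in D$,
\[
\Im\varphi(\theta)=py+J\arctan(\sinh y/\sin x).
\]
If $\nu>0$, the integrand is therefore bounded in the upper half of $D$, and we may move the contour to $y=\delta m(x)/2$. There $\Im\varphi\ge py+cJ$, so the integrand is at most $e^{-2\nu cJ}$. For $\nu<0$ use the lower half of $D$. Summing over $\nu$ completes the proof.
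\end{proof}

\begin{proposition}\label{prop:inner}
If $g=Tq+f$ and $g'=Tq'+f'$ are as in Proposition~\ref{prop:holo}, then
\[
|\langle g,g'\rangle-\langle g,g'\rangle_M|\lesssim(p+1)^{3d}e^{-cJ}\big(\|q\|+\|f\|_*\big)\big(\|q'\|+\|f'\|_*\big).
\]
\end{proposition}
\begin{proof}
The two inner products are the integral and the tensor product quadrature of
\[
G(\theta)=\prod_l\sin\theta_l\sum_K|K|\,\varrho_K(\theta)\,\overline{g_K(\bar\theta)}\,g'_K(\theta).
\]
This function is holomorphic in $D^d$, where $|\sin\theta_l|\lesssim m(\Re\theta_l)$. By \eqref{eq:holo} and the Cauchy--Schwarz inequality,
\[
|G(\theta)|\lesssim(p+1)^{3d}(\|q\|+\|f\|_*)(\|q'\|+\|f'\|_*)\prod_le^{2p|\Im\theta_l|}.
\]
Apply Lemma~\ref{lem:quad} in one variable at a time. The lemma with $G=1$ shows that $\sum_kw^k\lesssim1$.
\end{proof}

\begin{theorem}[Stability]\label{thm:stab}
There is a constant $C_1$ such that, for every mesh satisfying (M1)--(M4), every $p\ge0$ and every $J\ge\max\{1,C_1\log(p+2)\}$,
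\begin{equation}\label{eq:stab}
\tfrac12\|Vv\|^2\le\|Vv\|_M^2\le2\|Vv\|^2\qquad\text{for all }v\in S_N.
\end{equation}
In particular, $\uM$ is unique.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:rep} and Proposition~\ref{prop:inner},
\[
\big|\|Vv\|^2-\|Vv\|_M^2\big|\le C(p+1)^ae^{-cJ}\|V^{-1}\|^2\|Vv\|^2.
\]
The factor in front of $\|Vv\|^2$ is at most $1/2$ if $C_1$ is large enough.
\end{proof}

The mesh need not be fine, and $C_1$ grows only logarithmically with $\|V^{-1}\|$. Take the smallest admissible $J$ and $S_N=\PP_p$ or $j^{-1}\PP_p$. Then \eqref{eq:count} gives
\[
\frac MN\le1+C\,\frac{\log^2(p+2)}{p+1}.
\]
For $S_N=\PP_p\cap C(\Gamma)$ with $p\ge1$ the same bound holds, because $\dim\PP_p/N=1+\mathcal O(1/p)$.

For any $v\in S_N$, the function $V(\uM-v)$ is the $\langle\cdot,\cdot\rangle_M$-orthogonal projection of $f-Vv$ onto $VS_N$. Hence \eqref{eq:stab} implies, for any choice of points,
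\begin{equation}\label{eq:basic}
\|u-\uM\|_{H^{2\alpha}}\lesssim\inf_{v\in S_N}\big(\|f-Vv\|+\|f-Vv\|_M\big).
\end{equation}

\subsection{Quasi-optimality and superconvergence}

Point values are not controlled by the $L^2$ norm. We therefore introduce a norm that includes one derivative in each direction, scaled by the local spacing of the points. With $\varphi_l=\varphi(\theta_l)$, let
\[
\tn{g}^2=\sum_K\sum_{\lambda\in\{0,1\}^d}\|\partial_\varphi^\lambda g\|_{L^2(K)}^2,\qquad\partial_{\varphi_l}=\beta(\theta_l)\partial_{\theta_l}.
\]
These vector fields vanish linearly in $t_l$ at the ends of each interval. The norm is thus finite for functions with square integrable power singularities at edges and vertices. Following \eqref{eq:V}, we set
\[
\tn e_0=\tn e,\qquad\tn e_1=\tn{(e,\nabla_\Gamma e)},\qquad\tn e_{-1}=\inf\{\tn{(g_0,g)}:e=g_0+\dv_\Gamma g\}.
\]

\begin{lemma}\label{lem:mixed}
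We have $\|g\|_M\lesssim\tn g$, and $\tn{Tg}\lesssim\tn g$ for $T\in\TT$. Moreover $\tn q\lesssim\|q\|$ for $q\in\PP_{p+1}$.
\end{lemma}
\begin{proof}
In the variables $\varphi$ each element becomes $\R^d$, with measure $\asymp|K|\prod_l\beta(\theta_l)\sin\theta_l\,d\varphi$. Since $|\beta'|\le1$ and $\beta\le\sin\theta$, the logarithm of this density is Lipschitz in $\varphi$ with an absolute constant. The points lie in $\pi\Z^d$, and their weights are comparable to the density. The first inequality now follows from the one-dimensional Sobolev inequality, applied in each variable on a unit cube around each point.

Cutting off and mollifying in $\varphi$ shows that smooth functions with compact support in the open elements are dense for $\tn\cdot$. For such $g$, take $\beta_l=\beta$ for all $l$. Differentiate \eqref{eq:intertwine} at $\tau=0$, at most once in each $\tau_l$. On $g\circ Z_\tau$ and $(Tg)\circ Z_\tau$, the derivative $\partial_{\tau_l}$ acts as $\partial_{\varphi_l}$ where $t_l$ is active, and as zero elsewhere. The derivatives of $T_\tau$ are bounded on $L^2$ by Cauchy's estimates. Leibniz's rule gives the second inequality.

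The third follows from $\beta\le1/(p+1)$ and the Legendre inequality
\[
\int_0^\pi|\partial_\theta q|^2\sin\theta\,d\theta\le(p+1)(p+2)\int_0^\pi|q|^2\sin\theta\,d\theta.\qedhere
\]
\end{proof}

\begin{theorem}[Error estimates]\label{thm:error}
Let $J$ be as in Theorem~\ref{thm:stab}.
\begin{enumerate}
\item[(i)] If $\tn u_{2\alpha}<\infty$, then $\|u-\uM\|_{H^{2\alpha}}\lesssim\inf_{v\in S_N}\tn{u-v}_{2\alpha}$.
\item[(ii)] If $f$ is piecewise analytic, then for every integer $R\ge1$,
\[
\|u-\uM\|_{H^{2\alpha}}\lesssim R^{d/2}\Big(\inf_{v\in S_N}\|u-v\|_{H^{2\alpha}}+2^{-R}(p+1)^a\|f\|_*\Big).
\]
\item[(iii)] If $f$ is piecewise analytic, then $\|\uM-u_N\|_{H^{2\alpha}}\lesssim(p+1)^ae^{-cJ}\|f\|_*$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{eq:basic}, \eqref{eq:V} and Lemma~\ref{lem:mixed}.

For the other parts let $r=f-Vu_N$. Then $\|r\|\lesssim\inf_v\|u-v\|_{H^{2\alpha}}$ and $\|u_N\|_{H^{2\alpha}}\lesssim\|f\|_*$. By Lemma~\ref{lem:rep}, $r=f-Tq$ with $\|q\|\lesssim(p+1)^a\|f\|_*$.

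To prove (ii), consider the vector-valued function $\mathbf r(\theta)=(|K|^{1/2}r_K(\theta))_K$. Let $Q$ be the box centred at a node $\theta^{\mathbf k}$ with half-widths $cw^{k_l}$, and put $s=\prod_l\sin\theta^{k_l}$. Recall that $|\beta'|\le1$, $\beta\le\sin\theta$ and $p\beta\le1$. For small $c$, the boxes are therefore disjoint, and the polydisc with centre $\theta^{\mathbf k}$ and radii $2cw^{k_l}$ lies in $D^d$. On this polydisc \eqref{eq:holo} gives $|\mathbf r|^2\lesssim B^2/s$, with $B=(p+1)^a\|f\|_*$.

The Taylor polynomial of $\mathbf r$ of degree $R$ in each variable thus has error $\mathcal O(2^{-R}Bs^{-1/2})$ on $Q$. The squared modulus of such a polynomial at the centre of $Q$ is at most $CR^d$ times its mean square over $Q$. This follows from the bound $\sum_{\nu\le R}(2\nu+1)L_\nu(0)^2\lesssim R$ for the Legendre polynomials $L_\nu$. Therefore
\[
s|Q|\,|\mathbf r(\theta^{\mathbf k})|^2\lesssim R^d\Big(\int_Q|\mathbf r|^2\prod_l\sin\theta_l\,d\theta+4^{-R}B^2|Q|\Big).
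\]
Summing over the nodes gives $\|r\|_M^2\lesssim R^d(\|r\|^2+4^{-R}B^2)$. Now use \eqref{eq:basic}.

To prove (iii), let $e=\uM-u_N$. Since $\langle Ve,r\rangle=0$, Proposition~\ref{prop:inner} gives
\[
\|e\|_{H^{2\alpha}}^2\lesssim\|Ve\|_M^2=\langle Ve,r\rangle_M-\langle Ve,r\rangle\lesssim(p+1)^ae^{-cJ}\|e\|_{H^{2\alpha}}\|f\|_*.\qedhere
\]
\end{proof}

\begin{remark}
For $n=1$ we have $\tn e^2\lesssim\sum_P\sum_{i\le d}H_P^{2i}\|e\|^2_{H^i(P)}$. So (i) gives the usual optimal orders for smooth solutions with $M=\mathcal O(N)$. Optimising $R$ in (ii) shows that, on any mesh, at most a logarithm is lost against the best approximation in $H^{2\alpha}$. For fixed $p$, part (iii) with $J$ a large multiple of $\log N$ makes $\uM-u_N$ smaller than any prescribed power of $1/N$. Every algebraic superconvergence rate of $u_N$, in weaker norms or at field points, is therefore inherited with $M=\mathcal O(N\log^{2d}N)$. The corresponding results in \cite{MH} use at least $N^2$ points.
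\end{remark}

\section{Oversampled collocation in specific settings}\label{sec:specific}

\subsection{Geometric meshes}

Exponential convergence proofs for $hp$ methods normally rest on weighted analytic regularity of the solution; see \cite{SS,CDN}. Here the required regularity follows from Lemma~\ref{lem:deform} and the invertibility of $V$.

\begin{theorem}[Exponential convergence]\label{thm:exp}
Fix the patches and a piecewise analytic $f$. Suppose that $2\alpha=0$, or that $V$ is the Laplace or Helmholtz single layer operator and $f$ is continuous. For $p\ge1$, partition $[0,1]$ at the points $2^{-i}$ and $1-2^{-i}$, $1\le i\le p$. Let $S_N=\PP_p$ or $j^{-1}\PP_p$ respectively, and take the smallest $J$ allowed in Theorem~\ref{thm:stab}. Then $M/N\to1$ as $p\to\infty$, and there are $b,C>0$, independent of $p$, such that
\[
\|u-\uM\|_{H^{2\alpha}}\le C\exp\big(-bM^{1/(2d)}\big).
\]
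\end{theorem}
\begin{proof}
If $2\alpha=0$, let $T=V$ and $f_0=f$. The single layer kernel is symmetric, so in the other case $V:L^2\to H^1$ is an isomorphism by duality. We then let $T=(V,\nabla_\Gamma V)$ and $f_0=(f,\nabla_\Gamma f)$. In both cases $u\in L^2$ and $Tu=f_0$, where $T\in\TT$ has a bounded left inverse $\Lambda$ on $L^2$.

Apply Lemma~\ref{lem:deform} to the mesh of patches alone, that is, with $n=1$. In this proof $\omega$ and $\theta$ refer to that mesh. The operators $\omega^zT_\tau\omega^{-z}$ are uniformly bounded on $L^2$ for $|\Re z|<1/2$. They are holomorphic in $(\tau,z)$, as one sees by testing with functions supported away from the patch boundaries. Hence
\[
\Phi(\tau,z)=\big(\Lambda\,\omega^zT_\tau\omega^{-z}\big)^{-1}\Lambda\big(\omega^z\,(f_0\circ Z_\tau)\big)
\]
is a bounded holomorphic $L^2$-valued function on a polydisc about the origin, uniformly in the $\beta_l$. For real $\tau$ and imaginary $z$ it equals $\omega^z(u\circ Z_\tau)$, by \eqref{eq:intertwine}. We draw two conclusions.

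First, taking $\tau=0$ and continuing in $z$ shows that $\omega^su\in L^2$ for some $s>0$. On the elements of the geometric mesh that touch a patch boundary, we have $\omega\gtrsim2^{p/2}$. Approximating $u$ by zero on them gives an $L^2$ error $\mathcal O(2^{-sp/2})$.

Second, take $z=0$ and repeat the last two paragraphs of the proof of Proposition~\ref{prop:holo}, with $p=0$ and the unweighted norm. After a reduction of $\delta$, this shows that $u_P$ is holomorphic in $D^d$, with $|u_P(\zeta)|\le C\prod_lm(\Re\zeta_l)^{-1}$. In the variables $t_l=\sin^2(\theta_l/2)$, it follows that $u$ is holomorphic in the polydisc of radii $c\min\{t_l,1-t_l\}$ about each interior point. It is bounded there by $C\prod_l\min\{t_l,1-t_l\}^{-1/2}$.

Each remaining element $K$ has side lengths comparable to $\min\{t_l,1-t_l\}$. So $u$ and $ju$ are bounded by $C|K|^{-1/2}$ on a fixed Bernstein polyellipse around $K$. Their best polynomial approximations have $L^2(K)$ error $\mathcal O(e^{-cp})$.

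There are $\mathcal O(p^d)$ elements, so $\inf_v\|u-v\|\le Ce^{-cp}$. Finally, use Theorem~\ref{thm:error}(ii) with $R=p$, and note that $M\asymp p^{2d}$.
\end{proof}

\subsection{Irregular collocation points}

The special points \eqref{eq:nodes} make the ratio $M/N$ tend to one. If a bounded ratio is enough, only the density of the points matters. Let $\Gamma_J\subset\Gamma$ be the set on which $|\varphi_l|\le\pi(p/2+J^2)$ for all active $l$.

\begin{proposition}\label{prop:irregular}
Partition $\Gamma_J$ into sets $E_m$, each contained in one element and of diameter at most $\varepsilon\le1$ in the variables $\varphi$. Choose any $x_m\in E_m$ and put $W_m=|E_m|$. If $J$ is as in Theorem~\ref{thm:stab}, with $C_1$ large enough, and $\varepsilon\le c(p+1)^{-a}$, then \eqref{eq:stab} and Theorem~\ref{thm:error}(i) hold. For $2\alpha\ge0$ one can take $a=0$.
\end{proposition}
\begin{proof}
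Let $\tilde g$ be the step function equal to $g(x_m)$ on $E_m$, so that $\|g\|_M=\|\tilde g\|_{L^2(\Gamma_J)}$. On cubes of fixed size in $\varphi$, functions with square integrable mixed derivatives are H\"older continuous with exponent $1/2$. Hence
\[
\|g-\tilde g\|_{L^2(\Gamma_J)}\lesssim\varepsilon^{1/2}\tn g,
\]
and in particular $\|g\|_M\lesssim\tn g$. For $g=Vv=Tq$, Lemma~\ref{lem:mixed} gives $\tn g\lesssim\|q\|$. Outside $\Gamma_J$ we have $\omega\ge e^{\pi J}/2$ by \eqref{eq:tail}, so \eqref{eq:Gbound} with $\tau=0$ bounds the norm of $g$ there. Altogether
\[
\big|\|Vv\|_M-\|Vv\|\big|\lesssim\big(\varepsilon^{1/2}+(p+1)^de^{-\pi J/2}\big)\|q\|.
\]
Lemma~\ref{lem:rep} gives \eqref{eq:stab}, and the error estimate follows as before.
\end{proof}

Thus $\mathcal O(\dim\PP_p)$ irregular points suffice, uniformly in $p$ if $2\alpha\ge0$ and for each fixed $p$ if $2\alpha=-1$.

\subsection{Lipschitz domains}

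We now drop the analyticity in (M2) and keep only the bi-Lipschitz condition. We take $n=1$ and fix $p$, on which the constants may now depend. Let $V$ be one of the Laplace or Helmholtz operators $\mathcal S$ or $\pm\frac12\mathcal I+\mathcal D-i\eta\mathcal S$, with $\eta\in\R$, and assume \eqref{eq:bie}. We use the known boundedness of $\mathcal S:L^4\to W^{1,4}$ and $\mathcal D:W^{1,4}\to W^{1,4}$ on every Lipschitz boundary. For the Laplace operators see \cite{Verchota}; the Helmholtz kernels differ from these by smoother terms.

\begin{theorem}\label{thm:lip}
There is $\varepsilon_0>0$, independent of the mesh, such that the following holds for $\varepsilon\le\varepsilon_0$. Partition each $F_P([\varepsilon,1-\varepsilon]^d)$ into sets $E_m$ of diameter at most $\varepsilon^2H_P$. Choose any $x_m\in E_m$ and put $W_m=|E_m|$. Then \eqref{eq:stab} and \eqref{eq:basic} hold. If $S_N$ contains $\PP_0$, or $j^{-1}\PP_0$ when $V=\mathcal S$, then $\uM\to u$ in $H^{2\alpha}$ as $\max_PH_P\to0$, for every continuous $f$.
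\end{theorem}
\begin{proof}
The proofs of Lemmas~\ref{lem:rep} and~\ref{lem:weight} use only the bi-Lipschitz property. So $Vv=Tq$ with $\|q\|\lesssim\|Vv\|$, where now the $A_\nu$ are constant and the $B_\nu$ are bounded and measurable. The operator $T$ is bounded on $L^2(\omega)$, and $\omega\gtrsim\varepsilon^{-1/2}$ outside $\bigcup_mE_m$. The norm of $Tq$ on that set is therefore $\mathcal O(\varepsilon^{1/4}\|q\|)$.

Fix $E_m\subset P$ and write $H=H_P$. Let $\chi$ be a cutoff with $|\nabla\chi|\lesssim(\varepsilon H)^{-1}$, supported in a ball of radius $2c\varepsilon H$ about $x_m$ which meets $\Gamma$ only inside $P$, and equal to $1$ on the ball of half that radius. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Since $|\nabla k_\nu(z)|\lesssim|z|^{-d-1}$, the oscillation of $T((1-\chi)q)$ on $E_m$ is $\lesssim\varepsilon\inf_{E_m}\mathcal Mq$.

If $2\alpha=0$, then $T(\chi q)=V(\chi v)$. If $2\alpha=-1$, then $T(\chi q)=\mathcal S(\chi v+\nabla_\Gamma\chi\cdot g)$, with $g$ as in Appendix~\ref{app:lift}. In both cases the mapping properties above give
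\[
\|\nabla_\Gamma T(\chi q)\|_{L^4}\lesssim(\varepsilon H)^{d/4-1}\max_P|q|.
\]
By Morrey's inequality, the oscillation of $T(\chi q)$ on $E_m$ is $\lesssim\varepsilon^{1-d/4}\max_P|q|\lesssim\varepsilon^{1/2}\inf_{E_m}\mathcal Mq$. As $\mathcal M$ is bounded on $L^2$, we obtain
\[
\big|\|Vv\|_M-\|Vv\|\big|\lesssim\varepsilon^{1/4}\|q\|.
\]
This proves \eqref{eq:stab}, and hence \eqref{eq:basic}.

For convergence, let $w$ be Lipschitz on $\Gamma$. Let $v$ be the function in $\PP_0$ or $j^{-1}\PP_0$ with the same integral as $w$ on each patch. Then $V(w-v)\to0$ in both $\|\cdot\|$ and $\|\cdot\|_M$. For $2\alpha=0$ this follows from the estimates above, with $|q|$ replaced by the bound $\mathcal O(\max_PH_P)$ for $|w-v|+H_P|\nabla_\Gamma w|$. For $2\alpha=-1$ it holds because $w-v\to0$ weakly in $L^4$ and $\mathcal S:L^4\to C(\Gamma)$ is compact. Finally $f-Vw$ is continuous, so $\limsup\|f-Vw\|_M\le\|f-Vw\|$. The right side can be made arbitrarily small by the choice of $w$, and \eqref{eq:basic} gives the result.
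\end{proof}

A bounded number of points per patch thus suffices on every Lipschitz boundary. This includes the boundaries of \cite{CWS}, on which the Galerkin method can diverge.

\section{The necessity of oversampling}\label{sec:lower}

One might hope that better points would give Theorem~\ref{thm:stab} with $M=N$. We show that this is impossible. On the torus $\R^2/\Z^2$ let $e_\mu(x)=e^{2\pi i\mu\cdot x}$, and define
\[
Ve_\mu=\psi(\mu)e_\mu,\qquad\psi(\xi)=\frac{\xi_1+i\xi_2}{|\xi|},\quad\psi(0)=1.
\]
This is the complex Riesz transform, completed to a unitary operator. Let $S_N$ consist of the continuous piecewise bilinear functions on the uniform $n\times n$ grid, so that $N=n^2$. The kernel of $V$ is analytic away from the origin, and near it differs from a multiple of $(x_1+ix_2)/|x|^3$ by an analytic function. For even $n$ the proof of Theorem~\ref{thm:stab} therefore applies, with the grid squares as patches, and gives stability with $M=\mathcal O(N)$.

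\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ with the following property. If any $M$ points and positive weights satisfy $\gamma\|v\|\le\|Vv\|_M\le\|v\|$ for all $v\in S_N$, with $\gamma>0$, then
\[
\gamma\le C\sqrt{\frac{M-N+1}{N}}.
\]
\end{theorem}

Since the weights can be rescaled, this is a lower bound for the condition number of every weighted collocation matrix in an orthonormal basis. That condition number is at least $cn$ when $M=N$, and it is unbounded whenever $M=N+o(N)$.

\begin{proof}
Let $X,Y$ be invertible matrices such that the spectrum of $XYX^{-1}Y^{-1}$ lies in the disc $|z-1|<1/2$. Following \cite{EL}, put
\[
\ind(X,Y)=\frac1{2\pi i}\operatorname{tr}\log(XYX^{-1}Y^{-1}).
\]
The determinant of the commutator is $1$, so the index is an integer. It is continuous, invariant under simultaneous similarity, and additive over direct sums. Its modulus is at most the size of the matrices. We construct a pair of large index on $VS_N$ and transport it to $\C^M$.

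\emph{Step 1: a basis of $VS_N$.} Let $B(\xi)=\prod_{i=1}^2(\sin\pi\xi_i/\pi\xi_i)^2$ be the Fourier transform of the bilinear hat function. For $\mu\in\Z^2$ such that $\xi=\mu/n$ lies in $[-\frac34,\frac34]^2$, put
\[
\tilde w_\mu=\sum_{l\in\Z^2}y_l(\xi)e_{\mu+nl},\qquad y_l(\xi)=\frac{\overline{\psi(\xi)}\,\psi(\xi+l)B(\xi+l)}{\big(\sum_{l'}B(\xi+l')^2\big)^{1/2}}.
\]
We have $y_l(0)=\delta_{l,0}$. Each $y_l$ is Lipschitz with constant $Cb_l$, where $b_l=(1+l_1^2)^{-1}(1+l_2^2)^{-1}$ is summable. Indeed, for $l\ne0$ the zero of $B(\xi+l)$ at $\xi=0$ compensates for the singularity of $\psi(\xi)$.

Let $o=(1,1)/(2n)$ and $Q=[-\frac12,\frac12)^2$. For $\xi\in Q$ set $w_\mu=\psi(\xi-o)\tilde w_\mu$, and extend this definition $n$-periodically in $\mu$. The $w_\mu$, $\mu\in\Z^2/n\Z^2$, form an orthonormal basis of $VS_N$. Since $\psi(\xi)\tilde w_\mu$ depends only on $\mu$ modulo $n$, we have
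\begin{equation}\label{eq:gauge}
w_\mu=(1+\mathcal O(1/n))\,\psi(\xi-o)\tilde w_\mu\qquad\text{for all }\xi\in[-\tfrac34,\tfrac34]^2.
\end{equation}

\emph{Step 2: a bound on the weights.} Fix $x$ and let $g=\sum_{|\mu|\le cn}\overline{w_\mu(x)}w_\mu$, with $c$ small. There are $\asymp n^2$ terms, and each has real part at least $1/2$ within distance $1/n$ of $x$. Also $\|g\|^2\lesssim n^2$. From $\|g\|_M\le\|g\|$ we conclude that every disc of radius $1/n$ carries total weight $\mathcal O(n^{-2})$. Sobolev's inequality on the grid squares and Bernstein's inequality then give
\begin{equation}\label{eq:sieve}
\|\Pi\|_M\lesssim\|\Pi\|
\end{equation}
for every trigonometric polynomial $\Pi$ of degree at most $n$.

\emph{Step 3: a pair of index $\pm k^2$.} Let $k\ge1$ be an integer such that $\varepsilon=k/n$ is small, and let $\mathbf k_1=(k,0)$ and $\mathbf k_2=(0,k)$. For $\xi\in Q$, let $\vartheta_i(\mu)$ be the signed angle subtended at $o$ by the segment from $\xi$ to $\xi+\mathbf k_i/n$. Extend $\vartheta_i$ periodically. Define unitary operators on $VS_N$ by
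\[
U_iw_\mu=e^{-i\vartheta_i(\mu)}w_{\mu+\mathbf k_i},\qquad i=1,2.
\]
Their multiplicative commutator is diagonal, with entries $e^{i\Theta(\mu)}$, where
\[
\Theta(\mu)=\vartheta_1(\mu)+\vartheta_2(\mu+\mathbf k_1)-\vartheta_1(\mu+\mathbf k_2)-\vartheta_2(\mu).
\]
By periodicity, $\sum_\mu\Theta(\mu)=0$. If the square $\xi+[0,\varepsilon]^2$ lies in $Q$, then $\Theta(\mu)$ is $2\pi$ or $0$ according as the square contains $o$ or not. The first case occurs for exactly $k^2$ values of $\mu$. If the square leaves $Q$, all four angles are $\mathcal O(\varepsilon)$. So the principal arguments of the entries are small and sum to $-2\pi k^2$. Hence $|\ind(U_1,U_2)|=k^2$.

\emph{Step 4: transport to $\C^M$.} By \eqref{eq:gauge} and the Lipschitz bound on $y_l$,
\[
e_{\mathbf k_i}w_\mu-U_iw_\mu=\sum_l\mathcal O(\varepsilon b_l)\,e_{\mu+\mathbf k_i+nl},\qquad\xi\in Q,
\]
where the $\mathcal O$ terms are scalars. For $g\in VS_N$, the function $e_{\mathbf k_i}g-U_ig$ is therefore a sum over $l$ of $e_{\mathbf k_i+nl}$ times a trigonometric polynomial of degree at most $n$ and norm $\mathcal O(\varepsilon b_l\|g\|)$. By \eqref{eq:sieve},
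\[
\|e_{\mathbf k_i}g-U_ig\|_M\lesssim\varepsilon\|g\|.
\]

Let $\mathcal G:VS_N\to\C^M$ be the weighted sampling map, and let $\mathcal R$ be its range. Let $\Delta_i=\operatorname{diag}(e_{\mathbf k_i}(x_m))_m$. These are commuting unitary matrices, and we have shown that
\[
\|\Delta_i|_{\mathcal R}-\mathcal GU_i\mathcal G^{-1}\|\lesssim\varepsilon/\gamma.
\]
With respect to $\C^M=\mathcal R\oplus\mathcal R^\perp$, the two off-diagonal blocks of a unitary matrix have equal norms. So $\Delta_i$ is within $C\varepsilon/\gamma$ of $\mathcal GU_i\mathcal G^{-1}\oplus E_i$, where $E_i$ is the compression of $\Delta_i$ to $\mathcal R^\perp$. If $\varepsilon\le c\gamma$, the index is defined along the straight line between these two pairs. Hence
\[
0=\ind(\Delta_1,\Delta_2)=\ind(U_1,U_2)+\ind(E_1,E_2),
\]
and so $k^2\le\dim\mathcal R^\perp=M-N$. This holds for every integer $1\le k\le c\gamma n$. Therefore $c\gamma n<\sqrt{M-N}+1$, which proves the theorem.
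\end{proof}

\section{Conclusions and future research}\label{sec:conclusions}

For the operators and meshes considered here, well-posedness of the integral equation is enough for oversampled collocation to converge. The points are explicit and the oversampling is linear. At high order the proportion of additional equations tends to zero, even on the anisotropic meshes that give exponential convergence on polyhedra. At fixed low order, Theorem~\ref{thm:lower} shows that a positive proportion of additional equations is unavoidable in general. The obstruction is the winding number of the symbol, so it does not decide the stability of square collocation for the Laplace operators themselves.

Several questions remain. We have assumed that the entries of the collocation matrix are exact, and we have not tracked the dependence on the wavenumber. The constant $C_1$ is not explicit, and numerical experiments are needed to see how small $J$ can be in practice. As in \cite{MH}, errors are measured in $H^{2\alpha}$; for first-kind equations, estimates in $H^\alpha$ would also be of interest. Finally, we do not know whether the $\mathcal O(\log^2p)$ additional points per direction can be reduced to $\mathcal O(\log p)$.

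\appendix
\section{The Muckenhoupt property of the weight}\label{app:weight}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
It suffices to prove the $A_1$ condition, namely that the mean of $\omega$ over $\Gamma\cap B(x,r)$ is $\lesssim\omega(x)$. This implies $\omega^s\in A_2$ for $|s|\le1$.

Consider first the weight $\omega_1(t)=1/\sin\theta\ge1$ on $[0,1]$. On $I_i$ it is comparable to $(h_i/\operatorname{dist}(t,\partial I_i))^{1/2}$, and its integral is $\pi h_i/2$. Let $t\in I_i$. If $r\le ch_i$, then $(t-r,t+r)$ meets only $I_i$ and its neighbours, and the $A_1$ condition follows from that of $|t|^{-1/2}$. If $r>ch_i$, then by (M4) every mesh interval meeting $(t-r,t+r)$ has length $\mathcal O(r)$, so the mean is $\mathcal O(1)$. Hence
\begin{equation}\label{eq:A1}
\int_{(t-r,t+r)\cap[0,1]}\omega_1\lesssim r\,\omega_1(t).
\end{equation}

Now let $x\in P$. If $r>cH_P$, then by (M3) every patch meeting $B(x,r)$ has diameter $\mathcal O(r)$. The mean of $\omega$ over each patch is $\mathcal O(1)$, so the mean over the ball is $\mathcal O(1)$ as well.

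If $r\le cH_P$, the ball meets boundedly many patches $P'$, all of size $\asymp H_P$. Let $s_1\ge\dots\ge s_d$ be the $d$ largest of the numbers $\min\{t_l,1-t_l\}$. These are continuous functions on $\Gamma$, and by the symmetry in (M4) we have $\omega=\prod_l\omega_1(s_l)$. They vary by $\mathcal O(r/H_P)$ on the ball. On each $P'$, the map $t\mapsto s$ is a piecewise isometry with boundedly many branches. So \eqref{eq:A1} gives
\[
\int_{B(x,r)\cap P'}\omega\,d\sigma\lesssim H_P^d\prod_l\frac r{H_P}\,\omega_1(s_l(x))=r^d\omega(x).\qedhere
\]
\end{proof}

\section{A discrete lifting for operators of order $-1$}\label{app:lift}

Here we prove Lemma~\ref{lem:rep} for $2\alpha=-1$. We write $\lesssim_p$ for an inequality with constant $C(p+1)^a$. Let $v\in j^{-1}\PP_p$. Choose the multiple $g_0$ of $1/j$ that has the same integral as $v$, so that $\|g_0\|\lesssim\|v\|_{H^{-1}}$. After subtracting $g_0$, we may assume that $v$ has mean zero.

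We construct a field $g$ with $\dv_\Gamma g=v$ and $\|g\|\lesssim_p\|v\|_{H^{-1}}$, of the form
\[
g=\frac{F_P'}{H_P\,j}\,q,\qquad q\in\PP_{p+1}^d.
\]
The geometric factors can then be absorbed into $T$, and \eqref{eq:V} gives the lemma. For $d=1$ take the primitive of $v$ with mean zero. Now let $d=2$. By the Poincar\'e inequality and duality, $v=\dv_\Gamma G_0$ for some $G_0$ with $\|G_0\|\lesssim\|v\|_{H^{-1}}$.

\emph{Step 1: an isotropic lifting.} Using (M4), subdivide the $I_i$ into intervals of length $\asymp h_1$. This gives a conforming shape-regular mesh of \emph{cells}, of local diameter $\ell\asymp H_Ph_1$. On a cell $Q$, test $v=\dv_\Gamma G_0$ with $\overline{jv}$ times a polynomial bubble. Polynomial inverse inequalities give
\[
\max_Q|v|\lesssim_p\ell^{-2}\|G_0\|_{L^2(Q)}.
\]
Let $\chi_\mu$ be the bilinear hat functions of the cells, and put
\[
\rho_\mu=\frac{\chi_\mu/j}{\int\chi_\mu/j\,d\sigma},\qquad F_{\mu\nu}=\int(\chi_\mu\nabla_\Gamma\chi_\nu-\chi_\nu\nabla_\Gamma\chi_\mu)\cdot G_0\,d\sigma.
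\]
Then $F_{\mu\nu}=-F_{\nu\mu}$ and $\sum_\nu F_{\mu\nu}=\int\chi_\mu v\,d\sigma=:m_\mu$. Therefore
\[
v=\sum_\mu(\chi_\mu v-m_\mu\rho_\mu)+\sum_{\mu<\nu}F_{\mu\nu}(\rho_\mu-\rho_\nu).
\]
Each nonzero term has mean zero and is supported in an edge-connected cluster of boundedly many cells. Its modulus is $\lesssim_p\ell^{-2}\|G_0\|_{L^2(\text{cluster})}$.

Such a term is the divergence of a field supported in the cluster, whose maximum is at most $C\ell$ times that of the term. To see this, first use lowest-order Raviart--Thomas fields to make the mean zero on each cell. Then pull each cell back to the unit square by the Piola transform. There a function $w$ with mean zero is the divergence of
\[
\Big(\int_0^{t_1}\big(w(s,t_2)-w_2(t_2)\big)\,ds,\ \int_0^{t_2}w_2(s)\,ds\Big),\qquad w_2(t_2)=\int_0^1w(s,t_2)\,ds,
\]
and this field has zero normal component on the boundary. Adding all these fields gives $G_1$ with $\dv_\Gamma G_1=v$. Its Piola pullback is polynomial on each cell, and
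\begin{equation}\label{eq:G1}
\sum_Q|Q|\max_Q|G_1|^2\lesssim_p\|G_0\|^2.
\end{equation}

\emph{Step 2: projection onto the elements.} For $w\in H^1(0,1)$, define a continuous piecewise polynomial $\mathcal Jw$ of degree $p+1$ on the $I_i$, in the manner of \cite{SZ}. It has the same values as $w$ at $0$ and $1$, and the same moments up to degree $p-1$ on each $I_i$. At the right endpoint of $I_i$, $i<n$, its value is that of the $L^2(I_i)$ projection of $w$ onto polynomials of degree $p+1$. Then $\mathcal J$ reproduces continuous piecewise polynomials of degree $p+1$. Expansion in Legendre polynomials and (M4) give
\[
\|\mathcal Jw\|^2_{L^2(0,1)}\lesssim_p\|w\|_{L^2(0,1)}^2+h_1|w(0)|^2+h_1|w(1)|^2.
\]
Define $\Pi$ by $\Pi w'=(\mathcal Jw)'$. It is a projection onto the piecewise polynomials of degree $p$. The operator $\mathcal J$ is local and reproduces constants, so the Poincar\'e inequality on $I_{i-1}\cup I_i$ gives $\|\Pi\|_{L^2\to L^2}\lesssim_p1$.

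On a patch $P$, let $(\hat G^1,\hat G^2)$ be the Piola pullback of $G_1$, and set
\[
\hat g=\big((\mathcal J\otimes\Pi)\hat G^1,\ (\Pi\otimes\mathcal J)\hat G^2\big).
\]
Then $\dv\hat g=(\Pi\otimes\Pi)\dv\hat G=H_P^2\,jv$. On each edge of $P$, the normal component of $\hat g$ is $\Pi$ applied to that of $\hat G$. By (M1) these components match across patch edges. Hence the Piola transform $g$ of $\hat g$ satisfies $\dv_\Gamma g=v$ on $\Gamma$, and it has the required form with $q=\hat g/H_P$. Finally,
\[
\|q\|^2_{L^2(P)}\lesssim_p\|\hat G\|^2_{L^2([0,1]^2)}+h_1\|\hat G\|^2_{L^2(\partial[0,1]^2)}\lesssim\sum_{Q\subset P}|Q|\max_Q|G_1|^2.
\]
Summing over $P$ and using \eqref{eq:G1} completes the proof.\qed

\end{document}
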